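\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\yY}{\mathcal{Y}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Nbar}{\overline{N}}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Hyperbolicity modulo bicontact lines]{Algebraic Hyperbolicity of Hypersurface Complements modulo Bicontact Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
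We give a short proof of the theorem of Chen, Riedl and Yeong that the complement of a very general hypersurface of degree $2n$ in $\PP^n$ is algebraically hyperbolic outside a proper closed subset. One argument covers all $n\geq 2$ and gives the same constants. It also identifies the exceptional locus in every dimension: it consists of the finitely many lines meeting the hypersurface in at most two points.
\end{abstract}

\maketitle

\section{Introduction}

Positivity of the log canonical bundle of a pair $(X,D)$ is expected to restrict the curves in $X\setminus D$. For entire curves this is the logarithmic Green--Griffiths--Lang Conjecture, according to which they all lie in one proper subvariety once $K_X+D$ is big. Demailly's notion of algebraic hyperbolicity \cite{Dem97}, extended to pairs by Chen \cite{Che04}, leads to a counterpart for algebraic curves.

By a \emph{curve in $(X,D)$} we mean a map $f\colon C\to X$ from a smooth projective curve, birational onto its image, with $f(C)\not\subset D$. We put
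\[
\chi(f)=2g(C)-2+|f^{-1}(D)|,
\]
where points are counted without multiplicity.

\begin{Conjecture}\label{conj}
Suppose that $X$ is smooth and projective, $D$ has simple normal crossings, $K_X+D$ is big and $L$ is ample. Then for some $\epsilon>0$, the curves in $(X,D)$ with $\chi(f)<\epsilon\deg f^*L$ are not Zariski dense in $X$.
\end{Conjecture}

Chen, Riedl and Yeong \cite{CRY} established Conjecture \ref{conj} for very general hypersurfaces of degree $2n$ in $\PP^n$. The purpose of this paper is to give a simpler proof of their theorem, which yields it in a more precise form. Call a line \emph{bicontact} if it meets $D$ in at most two points.

\begin{Theorem}\label{thm-main}
Let $n\geq 2$, let $D\subset\PP^n$ be a very general hypersurface of degree $2n$, and let $L=\OO_{\PP^n}(1)$. Then $D$ has only finitely many bicontact lines. If $S$ is their union, every curve $f\colon C\to\PP^n$ in $(\PP^n,D)$ with $f(C)\not\subset S$ satisfies
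\[
2g(C)-2+|f^{-1}(D)|\ \geq\
\begin{cases}
\deg f^*L & \text{if } n\geq 3,\\[2pt]
\frac12\deg f^*L & \text{if } n=2.
\end{cases}
\]
For $n=2$, the components of $S$ are the bitangent and flex lines of the quartic $D$.
\end{Theorem}

Bicontact lines exist by a result of Zaidenberg \cite{Zai87}. Each has $\chi\leq 0$, so none can be removed from $S$. The locus $S$ is determined in \cite{CRY} for $n=2$, while for $n\geq3$ it is only shown there to be a proper closed subset. As far as we know, its description for $n\geq 3$ is new. With it, the following corollary, proved for plane quartics in \cite{CRY}, holds in all dimensions.

\begin{Corollary}\label{cor-lang}
For $D$ as in Theorem \ref{thm-main}, the image of a nonconstant morphism from a semiabelian variety to $\PP^n\setminus D$ lies in a bicontact line.
\end{Corollary}

The method of bounding the genus of a curve by varying the hypersurface is due to Clemens \cite{Cle86}, Ein \cite{Ein88} and Voisin \cite{Voi96,Voi98}. For very general $D$ of degree $d$, Chen \cite{Che04} and Pacienza and Rousseau \cite{PR07} proved that $\chi(f)\geq(d-2n)\deg f^*L$, which settles Conjecture \ref{conj} for $d>2n$. To go beyond such bounds, Voisin, Clemens \cite{Cle03}, and Clemens and Ran \cite{CR04} attach a line to a general point of a subvariety of low genus in a hypersurface, and show that this line is bicontact or lies in the hypersurface. Coskun and Riedl \cite{CR19} introduced the degree of the scroll swept out by such lines as a tool, and Lou and Zhao \cite{LZ26} recently used scrolls to treat sextic threefolds. For entire curves in complements of degree $d>2n$, see Guo, Hou and Xie \cite{GHX26}.

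The work closest to ours is \cite{CRY} itself, whose strategy was carried over to divisors with two components by Ascher, Turchet and Yeong \cite{ATY}. It shows that the lines associated to a curve violating the inequality meet $D$ with fixed modulus. For $n\geq3$ this rests on Voisin's Lie bracket computation \cite{Voi98}, and a boundedness argument completes the proof. For $n=2$ it uses the Grauert--M\"ulich Theorem and the relation between jumping lines and the weak Lefschetz property. The curves of fixed modulus are then classified using their singularities and the monodromy of the $24$ flexes, and $\chi$ is bounded by Grothendieck--Riemann--Roch.

We take from this literature the variational setup, the associated line and its derivative, the degree $\delta$ of the scroll, and the idea of \cite{CRY} of passing through fixed modulus. What we need of these is proved below. All the steps listed in the preceding paragraph are replaced by comparisons of degrees of vector bundles on the curve. The main new observation is that $\delta$ is so small that the relevant derivative of the associated line vanishes for degree reasons, even when $n=2$.

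In Section \ref{sec-var} we use this to show that a curve violating the inequality has fixed modulus and satisfies $\chi\geq(2n^2-1)\delta$. In Section \ref{sec-mod} we show, directly from the formula for the cross ratio, that fixed modulus forces $\deg f^*L\leq(2n-1)\delta$ unless the lines are bicontact. Theorem \ref{thm-main} follows by comparing the two bounds.

\section{Notation and conventions}

Throughout, $n\geq2$ and $d=2n$. We view $\PP^n$ as the space of lines in $V=\CC^{n+1}$ and write $R_j=\Sym^jV^*$. The equation of $D$ is $F\in R_d$, and $\partial_vF$ is its derivative in the direction $v\in V$. We set
\[
c=2\ \text{ if } n=2,\qquad c=1\ \text{ if } n\geq3,\qquad r=c(n-1).
\]
The proof uses this choice of $c$ only to ensure that $r\geq 2$. A curve in $(\PP^n,D)$ has \emph{type} $(g,e,i)$ if it has genus $g$, degree $e$ and $|f^{-1}(D)|=i$. With $\chi=2g-2+i$, the inequality of Theorem \ref{thm-main} reads $c\chi\geq e$.

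\subsection{Bicontact lines}
Besides smoothness, we need two properties of a general $D$.

\begin{Lemma}\label{lem-lines}
A general $F\in R_d$ has finitely many bicontact lines. There is no line on which it restricts to zero or to the $d$th power of a linear form.
\end{Lemma}

\begin{proof}
Restriction to a line maps $R_d$ onto the $(2n+1)$-dimensional space of binary forms of degree $d$. The forms with at most two roots have dimension $3$, hence codimension $2n-2$. The $d$th powers, including zero, have codimension $2n-1$. Both claims follow because $\dim\GG(1,n)=2n-2$.
\end{proof}

\subsection{Lazarsfeld bundles and families of lines}\label{ssec-bundles}
Let $C$ be a smooth projective curve over a field containing $\CC$, and write $\OO=\OO_C$. Recall that a subsheaf of a trivial bundle has degree at most $0$, and that a globally generated sheaf has degree at least $0$.

Let $f\colon C\to\PP^n$ have degree $e$. The \emph{Lazarsfeld bundle}
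\[
M_j=\ker\bigl(R_j\otimes\OO\to f^*\OO_{\PP^n}(j)\bigr)
\]
has degree $-je$. Its fiber at $t$ consists of the forms vanishing at $f(t)$, so $M_d=M_1\cdot R_{d-1}$. Since $M_1^{\oplus s}$ embeds in a trivial bundle,
\begin{equation}\label{eq-quot}
\text{every quotient of $M_1^{\oplus s}$ has degree at least $-se$.}
\end{equation}

A \emph{family of lines along $f$} is a morphism $\ell\colon C\to\GG(1,n)$ with $f(t)\in\ell_t$ for all $t$. It amounts to a subbundle $K\subset M_1$ of corank one, consisting of the linear forms that vanish on $\ell_t$. We put
\[
E=(R_1\otimes\OO)/K,\qquad Q=M_1/K\subset E,\qquad I=K\cdot R_{d-1},\qquad \delta=\deg E.
\]
Thus $E$ is the rank two bundle of linear forms on $\ell_t$, the line bundle $Q$ consists of those vanishing at $f(t)$, and $I\subset M_d$ consists of the forms of degree $d$ vanishing on $\ell_t$. We have
\begin{equation}\label{eq-basic}
\delta\geq0,\qquad \deg Q=\delta-e,\qquad M_d/I\cong Q\otimes\Sym^{d-1}E.
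\end{equation}
The bundle $K\otimes\det E$ is globally generated, being a quotient of $\bigwedge^3R_1\otimes\OO$.

\subsection{Maps of rank one}
The following standard piece of linear algebra will be applied twice. Compare \cite[\S2]{Cle03}.

\begin{Lemma}\label{lem-rankone}
Let $U$ and $U'$ be vector bundles on $C$. Suppose that $U'$ has rank at least two and is generated by the images of the maps $U\to U'$. If all these maps have rank at most one, then the nonzero ones have the same kernel, a subbundle of corank one.
\end{Lemma}

\begin{proof}
The kernels are subbundles, so we may compare them at the generic point. There, two maps of rank one with different images have the same kernel, since otherwise their sum has rank two. Two maps with the same image can both be compared with a third whose image is different.
\end{proof}

\section{A variational argument}\label{sec-var}

Call a type $(g,e,i)$ \emph{dominant} if the set of $F$ that admit a curve of this type is Zariski dense in $R_d$. There are countably many types, so a very general $F$ admits only curves of dominant type. In \S\ref{ssec-setup} we attach to a dominant type a \emph{generic curve} $f\colon C\to\PP^n$ of that type. The aim of this section is the following result.

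\begin{Theorem}\label{thm-var}
Let $f\colon C\to\PP^n$ be a generic curve of a dominant type with $c\chi<e$. Then there is a family of lines $\ell$ along $f$ with the following properties.
\begin{enumerate}
\item Its degree satisfies $(2n^2-1)\delta\leq\chi$.
\item If the general line $\ell_t$ meets $D$ in at least three points, then the cross ratio of $f(t)$ and any three of them is constant.
\end{enumerate}
\end{Theorem}

In (2), the cross ratio is regarded as a rational function on a finite cover of $C$ on which the three points are defined.

\subsection{Setup}\label{ssec-setup}
Maps of given genus and degree form a bounded family, and having a given type is a constructible condition. For a dominant type we can therefore find an \'etale map $B\to R_d$, $b\mapsto F_b$, a smooth projective family of curves $\yY\to B$, and a map $f\colon\yY\to\PP^n$ whose restriction to the fiber over $b$ has this type with respect to $F_b$. After shrinking, $B$ is irreducible, each $F_b$ defines a smooth hypersurface, and the reduced divisor $\pP\subset\yY$ where $F_b\circ f$ vanishes is \'etale over $B$.

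We may assume that $G=GL(V)$ acts on all these data. Indeed, the partial derivatives of $F_b$ form a regular sequence of forms of degree at least three. They have no linear syzygy, so the orbit map $G\to R_d$ of $F_b$ is an immersion. Choose a smooth subvariety $B'\subset B$ through $b$ whose tangent space is complementary to that of the orbit. Replace $\yY\to B$ by $G\times\yY|_{B'}\to G\times B'$, with the map $(\gamma,t)\mapsto\gamma f(t)$ and the equations $F_{b'}\circ\gamma^{-1}$. The new base is \'etale over $R_d$ once $B'$ is small enough.

The \emph{generic curve} $C$ is the generic fiber of $\yY\to B$. It is a smooth projective curve over $k=\CC(B)$, and all degrees are taken over $k$. From now on $F\in R_d\otimes k$ is the generic equation. In particular, $D$ is smooth and Lemma \ref{lem-lines} applies to it over $\bar k$.

Let $T=T_\yY(-\log\pP)|_C$, the sheaf of vector fields on $\yY$ tangent to $\pP$, restricted to $C$. The local rings of $C$ are local rings of $\yY$, so a local section $\xi$ of $T$ is a $\CC$-linear derivation of $\OO$. We let it act coefficientwise on $V\otimes\OO$ and $R_j\otimes\OO$. Since $\pP\to B\to R_d$ are \'etale, there is an exact sequence
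\begin{equation}\label{eq-T}
0\longrightarrow T_{C/k}(-\pP)\longrightarrow T\xrightarrow{\ \xi\mapsto\xi F\ }R_d\otimes\OO\longrightarrow0.
\end{equation}
Hence $T$ has rank $\dim R_d+1$ and degree $-\chi$.

Let $p$ denote a local generator of $f^*\OO_{\PP^n}(-1)\subset V\otimes\OO$. The action of $G$ gives an $\OO$-linear map $\gl(V)\otimes\OO\to T$, $X\mapsto\xi_X$, with
\begin{equation}\label{eq-action}
\xi_Xp\equiv Xp\pmod{\OO p},\qquad (\xi_XF)(w)=-(\partial_{Xw}F)(w).
\end{equation}
Define $u\colon T\to\mathcal{H}om(f^*\OO_{\PP^n}(-1),V\otimes\OO)$ by
\[
u(\xi)(p)=\xi p-\frac1d\,\frac{\xi(F(p))}{F(p)}\,p,
\]
and put $T_0=\ker u$. In effect, $u$ differentiates $p$ after the familiar normalization $F(p)=1$. The expression is $\OO$-linear in $p$ by the Leibniz rule. It is regular because $F(p)$ vanishes only along $\pP$, to which $\xi$ is tangent.

\begin{Proposition}\label{prop-setup}
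\leavevmode
\begin{enumerate}
\item The sheaf $T$ is generated by $T_0$ and the fields $\xi_X$.
\item The map $\xi\mapsto\xi F$ identifies $T_0$ with a subsheaf of $M_d$. The quotient $N=M_d/T_0$ has rank $n-1$ and degree $\chi-(n-1)e$.
\item Let $v\in V$, let $y$ be a local section of $M_1$, and put $X(w)=-y(w)v$. Then $\xi_X$ lies in $T_0$ and is identified with $y\,\partial_vF$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We have $\xi(F(p))=(\xi F)(p)+(\partial_{\xi p}F)(p)$. By \eqref{eq-action} and Euler's formula, this gives $u(\xi_X)(p)=Xp$. So the fields $\xi_X$ already generate the target of $u$, and (1) and (3) follow. As $u$ is surjective, $T_0$ has rank $\dim R_d-n$ and degree $-\chi-(n+1)e$.

If $\xi\in T_0$, then $\xi p=hp$ and $\xi(F(p))=d\cdot hF(p)$ for some function $h$. Euler's formula now gives $(\xi F)(p)=0$, that is, $\xi F\in M_d$. If $\xi F=0$, then $\xi$ is tangent to $C$ by \eqref{eq-T} and is killed by the differential of $f$, so $\xi=0$. Finally, $M_d$ has rank $\dim R_d-1$ and degree $-2ne$, which gives the rank and degree of $N$.
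\end{proof}

The sheaf $N$ plays the role of the log normal sheaf in \cite{CRY}. Let $\tau$ be the degree of its torsion subsheaf, and let $\Nbar$ be $N$ modulo torsion. \emph{For the rest of this section we assume that $c\chi<e$.}

\subsection{Associated lines}
We now construct the lines and give a first bound on their degree.

\begin{Proposition}\label{prop-line}
There is a $G$-equivariant family of lines $\ell$ along $f$ such that the image of $I$ in $N$ is torsion. Its degree satisfies
\begin{equation}\label{eq-small}
3\delta+\tau<e.
\end{equation}
\end{Proposition}

\begin{proof}
The bundle $\Nbar^{\oplus c}$ has rank $r\geq2$ and degree
\[
c\chi-c\tau-re<-(r-1)e.
\]
Multiplication by $H\in R_{d-1}$ gives a map $m_H\colon M_1\to\Nbar$, and the images of these maps generate $\Nbar$. So the images of maps $M_1\to\Nbar^{\oplus c}$ generate $\Nbar^{\oplus c}$. If one such map had rank at least two, then at most $r-1$ of them would generate a subsheaf of full rank, and \eqref{eq-quot} would give $\deg\Nbar^{\oplus c}\geq-(r-1)e$. Hence Lemma \ref{lem-rankone} applies, and $K=\bigcap_H\ker m_H$ is a subbundle of $M_1$ of corank one. It defines a family of lines $\ell$ for which $I$ maps to zero in $\Nbar$. The construction of $K$ from $\yY$ involves no choices, so $\ell$ is $G$-equivariant as a rational map on $\yY$.

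To prove \eqref{eq-small}, put $A=\Nbar\otimes Q^{-1}$. The assignment $H\mapsto m_H$ defines a surjection
\[
\mu\colon R_{d-1}\otimes\OO\longrightarrow A,
\]
so $A$ is globally generated. The map $\mu$ kills $K\cdot R_{d-2}$ because $I$ maps to zero in $\Nbar$, and it kills every $\partial_vF$ by Proposition \ref{prop-setup}(3). Thus each $H'\in R_{d-2}$ gives a map $E\to A$, $x\mapsto\mu(xH')$, and the images of these maps generate $A$.

We claim that some map $E\to A^{\oplus c}$ is injective. If not, Lemma \ref{lem-rankone} gives a line subbundle of $E$ killed by all of them. Over the function field of $C$, it consists of the linear forms on $\ell$ vanishing at some point $q$. Then $\ker\mu$ contains the hyperplane of all forms of degree $d-1$ vanishing at $q$, and equals it because $\mu\neq0$. So every $\partial_vF$ vanishes at $q$. This contradicts the smoothness of $D$ and proves the claim.

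The cokernel of an injection $E\to A^{\oplus c}$ is globally generated. Therefore
\[
\delta\leq\deg A^{\oplus c}=(c\chi-c\tau-re)-r(\delta-e)=c\chi-c\tau-r\delta,
\]
and so $3\delta+\tau\leq(r+1)\delta+c\tau\leq c\chi<e$.
\end{proof}

\subsection{The derivative of the associated line}
Let $\xi$ and $z$ be local sections of $T_0$ and $K$. Since $\xi p\in\OO p$, differentiating $z(p)=0$ shows that $\xi z\in M_1$. We obtain an $\OO$-linear map
\[
\phi\colon T_0\otimes K\longrightarrow Q,\qquad \phi(\xi,z)=\xi z \bmod K.
\]
This is the derivative of $\ell$, as considered by Voisin \cite{Voi98}. The equivariance of $\ell$ gives $\xi_Xz\equiv-z\circ X\pmod K$. By Proposition \ref{prop-setup}(3), it follows that
\begin{equation}\label{eq-phi}
\phi(y\,\partial_vF,\,z)=z(v)\,y\bmod K\qquad\text{for } y\in M_1,\ v\in V.
\end{equation}
The key point is that a variation of $F$ which vanishes on $\ell$ does not move $\ell$.

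\begin{Lemma}\label{lem-rigid}
The map $\phi$ vanishes on $(I\cap T_0)\otimes K$.
\end{Lemma}

\begin{proof}
Choose an effective divisor $Z$ of degree $\tau$ whose ideal annihilates the torsion of $N$. Then $I(-Z)\subset T_0$. For $H\in R_{d-1}$, the rule $z'\otimes z\mapsto\phi(z'H,z)$ is thus a map $K(-Z)\otimes K\to Q$. After twisting, it becomes a map
\[
(K\otimes\det E)^{\otimes2}\longrightarrow Q(Z)\otimes(\det E)^{\otimes2}.
\]
The source is globally generated. The target is a line bundle of degree $3\delta+\tau-e$, which is negative by \eqref{eq-small}. So the map is zero for every $H$, and $\phi$ vanishes on $I(-Z)\otimes K$. The lemma follows because $I(-Z)$ has full rank in $I\cap T_0$ and $Q$ is torsion free.
\end{proof}

This determines $T_0$ modulo $I$. Let $W=T_0/(I\cap T_0)$ be the image of $T_0$ in $M_d/I$, a vector bundle of rank $2n$. The quotient $(M_d/I)/W$ is $N$ modulo the image of $I$, which is torsion. Hence $W$ is a vector bundle of rank $n+1$, and
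\begin{equation}\label{eq-degN}
\deg N\geq\deg(M_d/I)-\deg W.
\end{equation}

\begin{Lemma}\label{lem-iso}
The map $\sigma\colon Q\otimes V\to W$, $y\otimes v\mapsto y\,\partial_vF$, is an isomorphism.
\end{Lemma}

\begin{proof}
Both bundles have rank $n+1$, so it is enough to show that $\sigma$ is injective on the fiber at each $t\in C(\bar k)$. Let $y$ generate the fiber of $Q$ at $t$, and suppose that $\sigma(y\otimes v)=0$ with $0\neq v\in V\otimes\bar k$. By Lemma \ref{lem-rigid}, $\phi$ descends to a map $W\otimes K\to Q$. So \eqref{eq-phi} gives $z(v)=0$ for every $z$ in the fiber of $K$, which means that $[v]\in\ell_t$. On the other hand, mapping the fiber of $W$ to that of $M_d/I$ shows that $\partial_vF$ vanishes on $\ell_t$. The binary form $F|_{\ell_t}$ is therefore killed by $\partial_v$, so it is zero or a $d$th power. This contradicts Lemma \ref{lem-lines}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-var}]
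Let $\ell$ be as in Proposition \ref{prop-line}. We have $\deg W=(n+1)(\delta-e)$ by Lemma \ref{lem-iso}, and $\deg(M_d/I)=2n(\delta-e)+\binom{2n}{2}\delta$ by \eqref{eq-basic}. So \eqref{eq-degN} reads
\[
\chi-(n-1)e\ \geq\ (n-1)(\delta-e)+n(2n-1)\delta,
\]
which is (1).

For (2), we work in a small analytic neighborhood of a general point of $\yY$. In general coordinates $x_0,\dots,x_n$, the line $\ell$ is parametrized by
\[
w(s)=(1,\ s,\ a_2+b_2s,\ \dots,\ a_n+b_ns),
\]
and we can write
\[
p=w(s_0),\qquad F(w(s))=\lambda\prod_{j\geq1}(s-s_j)^{m_j}.
\]
Here $a_\nu$, $b_\nu$, $\lambda$ and the $s_j$ are holomorphic functions, $s_0,s_1,\dots$ are distinct, and $\sum m_j=d$. Let $\rho$ be the cross ratio of $s_0,s_1,s_2,s_3$.

By Proposition \ref{prop-setup} and the surjectivity of $\sigma$, the sheaf $T$ is generated by the fields $\xi_X$ together with $I\cap T_0$. The $\xi_X$ kill $\rho$, because $f$, $F$ and $\ell$ are equivariant and the cross ratio is a projective invariant. Now let $\xi\in I\cap T_0$. Lemma \ref{lem-rigid}, applied to $z=x_\nu-a_\nu x_0-b_\nu x_1$, gives $\xi a_\nu=\xi b_\nu=0$. Since $\xi p\in\OO p$, we have $\xi s_0=0$. Since $\xi F$ vanishes on $\ell$, we have, identically in $s$,
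\[
0=\frac{\xi\bigl(F(w(s))\bigr)}{F(w(s))}=\frac{\xi\lambda}{\lambda}-\sum_{j\geq1}\frac{m_j\,\xi s_j}{s-s_j}.
\]
Hence $\xi s_j=0$ for all $j$, and $\xi\rho=0$. Thus every vector field kills $\rho$, and $\rho$ is constant.
\end{proof}

\section{Curves with constant cross ratio}\label{sec-mod}

A point of a line is determined by its cross ratio with three given points. Writing out this formula bounds the degree of a curve of fixed modulus, with no need to classify such curves. We use the notation of \S\ref{ssec-bundles}; the hypersurface need not be general here.

\begin{Proposition}\label{prop-cross}
Let $f\colon C\to\PP^n$ be a curve of degree $e$ in $(\PP^n,D)$, and let $\ell$ be a family of lines along $f$ of degree $\delta$. Suppose that the general $\ell_t$ contains three distinct points of $D$ whose cross ratio with $f(t)$ is constant. Then $e\leq(d-1)\delta$.
\end{Proposition}

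\begin{proof}
Replacing $C$ by a finite cover multiplies $e$ and $\delta$ by the same number. So we may assume that the nonzero section $F|_\ell$ of $\Sym^dE$ splits into linear factors over the function field of $C$. The factors span line subbundles $Q_1,\dots,Q_d\subset E$, listed with repetition and numbered so that $Q_1,Q_2,Q_3$ correspond to the three given points.

The product $Q_1\otimes\dots\otimes Q_d$ is a line subbundle of $\Sym^dE$ containing the section $F|_\ell$, so $\sum\deg Q_j\geq0$. Each $E/Q_j$ is globally generated, so $\deg Q_j\leq\delta$. It follows that
\[
\deg(Q_1\otimes Q_2\otimes Q_3)\geq-(d-3)\delta.
\]

Let $y$ and $y_j$ be local generators of $Q$ and $Q_j$. By hypothesis there is a constant $\rho$ with
\[
(y\wedge y_1)(y_2\wedge y_3)=\rho\,(y\wedge y_2)(y_1\wedge y_3).
\]
This says that the map $Q_1\otimes Q_2\otimes Q_3\to E\otimes\det E$ given by
\[
y_1\otimes y_2\otimes y_3\longmapsto y_1\otimes(y_2\wedge y_3)-\rho\,y_2\otimes(y_1\wedge y_3)
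\]
takes values in the line subbundle $Q\otimes\det E$, whose degree is $2\delta-e$. The map is nonzero because $Q_1,Q_2,Q_3$ are distinct. Hence $-(d-3)\delta\leq2\delta-e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The bicontact lines are finite in number by Lemma \ref{lem-lines}. When $n=2$ they are the lines cutting out a divisor $2q+2q'$ or $3q+q'$, that is, the bitangent and flex lines.

Suppose that a very general $D$ admits a curve of type $(g,e,i)$ with $c\chi<e$. The type is dominant, so Theorem \ref{thm-var} provides a family of lines $\ell$ along a generic curve of that type. If the general $\ell_t$ met the generic hypersurface in at least three points, then Theorem \ref{thm-var} and Proposition \ref{prop-cross} would give
\[
e\leq(2n-1)\delta\leq(2n^2-1)\delta\leq\chi,
\]
contrary to $c\chi<e$. So the general $\ell_t$ is bicontact. By Lemma \ref{lem-lines}, $\ell_t$ does not depend on $t$, and the generic curve maps birationally onto a line. Thus $g=0$ and $e=1$, and $c\chi<1$ gives $i\leq2$. The original curve has the same type, so it is a bicontact line.
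\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-lang}]
Let $\alpha\colon J\to\PP^n\setminus D$ be nonconstant, where $J$ is an extension of an abelian variety by $\GG_m^s$. The target is affine, so $\alpha$ does not factor through the abelian variety. Hence, for one of the factors $\GG_m$, the map $\alpha$ is nonconstant on a general coset. The closure of the image of such a coset is a curve whose normalization has $g=0$ and $i\leq2$, so it lies in $S$ by Theorem \ref{thm-main}. Therefore $\alpha(J)\subset S$. Being irreducible, $\alpha(J)$ lies in a single line.
\end{proof}

\begin{thebibliography}{GHX26}

\bibitem[ATY24]{ATY}
K.~Ascher, A.~Turchet and W.~Yeong, \emph{The algebraic Green--Griffiths--Lang conjecture for complements of very general pairs of divisors}, arXiv:2410.00640.

\bibitem[Che04]{Che04}
X.~Chen, \emph{On algebraic hyperbolicity of log varieties}, Commun. Contemp. Math. \textbf{6} (2004), 513--559.

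\bibitem[CRY22]{CRY}
X.~Chen, E.~Riedl and W.~Yeong, \emph{Algebraic hyperbolicity of complements of generic hypersurfaces in projective spaces}, arXiv:2208.07401.

\bibitem[Cle86]{Cle86}
H.~Clemens, \emph{Curves on generic hypersurfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 629--636.

\bibitem[Cle03]{Cle03}
H.~Clemens, \emph{Lower bounds on genera of subvarieties of generic hypersurfaces}, Comm. Algebra \textbf{31} (2003), 3673--3711.

\bibitem[CR04]{CR04}
H.~Clemens and Z.~Ran, \emph{Twisted genus bounds for subvarieties of generic hypersurfaces}, Amer. J. Math. \textbf{126} (2004), 89--120.

\bibitem[CR19]{CR19}
I.~Coskun and E.~Riedl, \emph{Algebraic hyperbolicity of the very general quintic surface in $\PP^3$}, Adv. Math. \textbf{350} (2019), 1314--1323.

\bibitem[Dem97]{Dem97}
J.-P.~Demailly, \emph{Algebraic criteria for Kobayashi hyperbolic projective varieties and jet differentials}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Amer. Math. Soc., 1997, 285--360.

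\bibitem[Ein88]{Ein88}
L.~Ein, \emph{Subvarieties of generic complete intersections}, Invent. Math. \textbf{94} (1988), 163--169.

\bibitem[GHX26]{GHX26}
B.~Guo, L.~Hou and S.-Y.~Xie, \emph{Kobayashi hyperbolicity conjecture}, arXiv:2612.13488.

\bibitem[LZ26]{LZ26}
S.~Lou and J.~Zhao, \emph{Algebraic hyperbolicity of very general hypersurfaces in projective spaces}, arXiv:2609.15628.

\bibitem[PR07]{PR07}
G.~Pacienza and E.~Rousseau, \emph{On the logarithmic Kobayashi conjecture}, J. Reine Angew. Math. \textbf{611} (2007), 221--235.

\bibitem[Voi96]{Voi96}
C.~Voisin, \emph{On a conjecture of Clemens on rational curves on hypersurfaces}, J. Differential Geom. \textbf{44} (1996), 200--213.

\bibitem[Voi98]{Voi98}
C.~Voisin, \emph{A correction: ``On a conjecture of Clemens on rational curves on hypersurfaces''}, J. Differential Geom. \textbf{49} (1998), 601--611.

\bibitem[Zai87]{Zai87}
M.~Zaidenberg, \emph{The complement of a generic hypersurface of degree $2n$ in $\CC\PP^n$ is not hyperbolic}, Siberian Math. J. \textbf{28} (1987), 425--432.

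\end{thebibliography}

\end{document}
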